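\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage[shortlabels]{enumitem}
\usepackage[numbers]{natbib}
\usepackage{xspace}

\newcommand{\USW}{\texttt{USW}\xspace}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Mnat}{M$^\natural$}
\setlist{topsep=0.5ex,itemsep=0.1ex}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{obs}[theorem]{Observation}

\title{The Limits of Hospital Strategyproofness\\ under Matroid Rank Valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study stable matching between doctors with ordinal preferences and hospitals with matroid rank valuations. Eden, Viswanathan and Zick gave stable mechanisms under which a hospital can at most double its utility by misreporting, and asked whether some stable mechanism is exactly strategyproof for hospitals.

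We show that the answer is no, and that the factor $2$ is optimal. With at least three hospitals and eight doctors, every deterministic stable mechanism allows some hospital to double its utility. With two hospitals, exact strategyproofness is attainable. We also show that the high welfare serial dictatorship, which is stable, strategyproof for doctors and maximizes hospital welfare, attains the factor $2$ for all matroid rank valuations; this was previously known for binary OXS valuations. Finally, we prove that randomized stable mechanisms cannot be strategyproof for hospitals either.
\end{abstract}

\section{Introduction}

A centralized matching market should produce outcomes that participants do not wish to leave, and it should give them no reason to lie. In the classical model of \citet{galeshapley} these goals conflict. No stable mechanism is strategyproof for both sides \citep{roth82}, and once hospitals can hire several doctors, no stable mechanism is strategyproof even for the hospitals alone \citep{roth85}. The latter result relies on hospitals caring about \emph{which} doctors they hire.

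\citet{evz} proposed a model in which hospitals care only about \emph{how many} useful doctors they hire. Each hospital has a matroid on the set of doctors, and its value for a set is the rank of that set. In one-sided markets, such \emph{matroid rank valuations} admit mechanisms that are truthful, efficient and fair \citep{bef}. Since the classical impossibility results do not cover this class, one might hope for a similar result in two-sided markets.

Eden et al.\ analyze two stable mechanisms, both strategyproof for doctors. Serial dictatorship (SD) is $2$-approximately strategyproof for hospitals, but may lose half of the optimal hospital welfare. High welfare serial dictatorship (HWSD) maximizes hospital welfare, but its $2$-approximate strategyproofness was proved only for the subclass of binary OXS valuations. Their one lower bound applies to deterministic mechanisms that maximize hospital welfare, and they single out the existence of a stable, hospital-strategyproof mechanism as their main open question. We consider the following two questions.
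\begin{enumerate}[(Q1)]
\item How close to strategyproof for hospitals can a stable mechanism be, and does the optimal guarantee come at a cost in welfare or in doctor incentives?\label{q1}
\item Can randomization make a stable mechanism strategyproof for hospitals?\label{q2}
\end{enumerate}

\subsection{Our Contributions and Techniques}

\paragraph{Addressing \ref{q1}.}
We determine the optimal factor for every number of hospitals: it is $1$ for at most two hospitals, and exactly $2$ for three or more, given at least eight doctors (Theorem~\ref{thm:main}). In particular, the open question of \citet{evz} has a negative answer. The lower bound assumes nothing about welfare, doctor incentives or running time. It holds when the preferences of the doctors are public and the hospitals have partition matroids with unit capacities.

The difficulty is that hospitals are indifferent among many bundles. A mechanism can use this freedom to punish a misreport, for instance by leaving a rejected doctor unallocated. We remove that option by placing one hospital between two others. The middle hospital has a single position for two doctors, one rejected by each outer hospital, and the doctor it turns away benefits the opposite outer hospital. Thus one of the outer hospitals profits from its own rejection. Following this profit through eight profiles gives a contradiction.

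For the matching upper bound, we prove that HWSD is $2$-approximately strategyproof for hospitals under \emph{all} matroid rank valuations. So the optimal factor is compatible with maximum hospital welfare, doctor strategyproofness and polynomial running time. The proof applies to any mechanism that maximizes a generic linear objective chosen independently of the hospitals' reports (Theorem~\ref{thm:weights}). It treats the rest of the market as one agent with a gross substitutes valuation, and it replaces the two separate analyses of SD and HWSD in \citep{evz}.

\paragraph{Addressing \ref{q2}.}
With three or more hospitals, no lottery over stable allocations is strategyproof in expectation for hospitals, or even within a factor smaller than $21/20$ of being so (Theorem~\ref{thm:random}). The same bound holds in large markets if any fixed additive gain is tolerated as well.

\paragraph{Main open question.}
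We do not determine the optimal factor for randomized mechanisms. Our results place it between $21/20$ and $2$.

\subsection{Additional Related Work}

Stable matching with matroid constraints and strict preferences goes back to \citet{fleiner}, and \citet{hm} treat the related model of substitutable contracts. In these models the positive incentive results concern the doctors. Hospitals can manipulate through their rankings \citep{roth85} and through their capacities \citep{sonmez}. When ties are allowed, work on matroid constraints has largely been algorithmic; see \citet{cky} on large stable matchings. \citet{ik} study stable and fair random allocations in markets with discrete concave valuations.

Exact strategyproofness is known to be attainable when each hospital has only a set of acceptable doctors and a capacity \citep{evz}. \citet{aip} obtain a similar result in a closely related model with dichotomous preferences. Our lower bound shows that this does not extend to hospitals that have separate positions for separate groups of doctors.

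The closest predecessor of our construction is Example~2.7 of \citet{evz}, from which we take the idea of a hospital with two positions that gains by rejecting a candidate for one of them. Our upper bound uses standard facts about \Mnat-concave functions \citep{murota03,ms}, which are exactly the gross substitutes valuations \citep{fy}. \citet{kty} use the same theory to design mechanisms that are strategyproof for doctors. Our mechanism for two hospitals is the immediate acceptance (Boston) mechanism \citep{as}, adapted to matroids.

\section{Preliminaries}\label{sec:prelim}

We follow the model of \citet{evz}. We write $S+d$ for $S\cup\{d\}$ and $S-d$ for $S\setminus\{d\}$. There are $n$ hospitals $H=\{1,\dots,n\}$ and $m$ doctors $D=\{d_1,\dots,d_m\}$. Doctor $d$ has a strict order $\succ_d$ on $H$ and prefers every hospital to being unallocated. Hospital $h$ has a valuation $v_h$ on subsets of $D$, with marginal gains $\Delta_h(S,d)=v_h(S+d)-v_h(S)$. Each $v_h$ is a \emph{matroid rank function} (MRF): it is submodular, $v_h(\emptyset)=0$, and all marginal gains lie in $\{0,1\}$. We say that $h$ \emph{values} $d$ if $v_h(\{d\})=1$. Algorithms access valuations by value queries.

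An \emph{allocation} $X$ gives pairwise disjoint bundles $X_h\subseteq D$ to the hospitals. We say that $h$ \emph{holds} the doctors in $X_h$, and write $X(d)$ for the assignment of doctor $d$. A set $S$ is \emph{non-redundant} for $v_h$ if $v_h(S)=|S|$, and an allocation is non-redundant if all its bundles are. The hospital-\USW of $X$ is $\sum_h v_h(X_h)$.

\begin{definition}[Stability]
An allocation $X$ is \emph{stable} if it is non-redundant and there is no doctor $d$ and hospital $h$ with $h\succ_d X(d)$ and $\Delta_h(X_h,d)=1$.
\end{definition}

This is equivalent to the absence of blocking coalitions \citep[Observation~2.5]{evz}. A \emph{mechanism} maps reported preferences and valuations to an allocation. Mechanisms are deterministic except in Section~\ref{sec:random}. A mechanism is stable if its output is always stable with respect to the reports. It is \emph{doctor-SP} if no doctor can obtain a preferred assignment by misreporting.

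\begin{definition}[Approximate strategyproofness]\label{def:sp}
Let $\alpha\ge1$. A mechanism is \emph{$\alpha$-approximately hospital-SP} if the following holds for every hospital $h$, every valuation $v_h$ and all reports of the other agents. If the output is $X$ when $h$ reports $v_h$, and $Y$ when $h$ reports some other valuation, then $v_h(Y_h)\le\alpha\, v_h(X_h)$. When $\alpha=1$, the mechanism is \emph{hospital-SP}.
\end{definition}

As in \citep{evz}, the bundle $Y_h$ may be redundant for the true valuation, and it is then worth its rank.

\subsection{Preference Classes}

For pairwise disjoint sets of doctors $S_1,\dots,S_k$, we write $[\,S_1\mid\dots\mid S_k\,]$ for the valuation
\[
v(S)=\sum_{i=1}^k\min\{1,|S\cap S_i|\}.
\]
We call $v$ a \emph{slot valuation} and the sets $S_i$ its \emph{slots}. A bundle \emph{fills} a slot if it contains a doctor of that slot. We omit braces, so $[\,a\,b\mid c\,]$ has the slots $\{a,b\}$ and $\{c\}$. The additive valuation $f_T(S)=|S\cap T|$ is the slot valuation with one slot for each doctor of $T$.

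A valuation is \emph{binary OXS} if it is the rank function of a transversal matroid. Every slot valuation is binary OXS, and every binary OXS valuation is an MRF. The next observation is immediate from the definition of stability.

\begin{obs}\label{obs:slot}
Let $X$ be stable and let $h$ have a slot valuation. Then $h$ holds only doctors it values, and at most one from each slot. If a doctor $d$ belongs to a slot of $h$ and is not held by a hospital that she prefers to $h$, then $X_h$ fills that slot.
\end{obs}

\subsection{Discrete Concavity}

A function $F:2^D\to\R\cup\{-\infty\}$ is \emph{\Mnat-concave} if for all $S,T\subseteq D$ and $d\in S\setminus T$,
\[
F(S)+F(T)\le\max\Big\{F(S-d)+F(T+d),\ \max_{e\in T\setminus S}\big(F(S-d+e)+F(T+d-e)\big)\Big\}.
\]
We use the following facts. All of them can be found in the survey \citep[Sections~3 and~6]{murota16}.

\begin{theorem}[\citet{murota03}, \citet{ms}]\label{thm:dca}
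\leavevmode
\begin{enumerate}[(a)]
\item A function that is additive on the independent sets of a matroid, and equals $-\infty$ on all other sets, is \Mnat-concave.
\item If $F_1$ and $F_2$ are \Mnat-concave and finite at $\emptyset$, then their convolution $S\mapsto\max_{T\subseteq S}\big(F_1(T)+F_2(S\setminus T)\big)$ is \Mnat-concave.
\item Every \Mnat-concave function is submodular.
\item If $F$ is \Mnat-concave and $|S|<|T|$, then some $d\in T\setminus S$ satisfies $F(S)+F(T)\le F(S+d)+F(T-d)$.
\end{enumerate}
\end{theorem}

\section{Deterministic Mechanisms}\label{sec:det}

The HWSD mechanism of \citet{evz} processes the doctors in the order $d_1,\dots,d_m$. It gives each doctor her favorite hospital, subject to the partial allocation being extendable to a non-redundant allocation of maximum hospital-\USW. Its output is therefore the non-redundant allocation of maximum size that is best for $d_1$, subject to that best for $d_2$, and so on. For all MRFs, HWSD is stable, is doctor-SP, maximizes hospital-\USW and runs in polynomial time \citep[Theorem~3.1(i)--(iv)]{evz}.

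\begin{theorem}\label{thm:main}
When hospitals have matroid rank valuations, the following hold.
\begin{enumerate}[(i)]
\item If $n\ge3$ and $m\ge8$, then no stable mechanism is $\alpha$-approximately hospital-SP for any $\alpha<2$. This remains true if the doctors' preferences are public and all true and reported valuations are slot valuations.
\item For all $n$ and $m$, HWSD is $2$-approximately hospital-SP.
\item If $n\le2$, there is a polynomial time stable mechanism that is hospital-SP.
\end{enumerate}
\end{theorem}

We prove the three parts in the next three subsections.

\subsection{Impossibility for Three or More Hospitals}\label{sec:lower}

The market has three hospitals $L$, $C$, $R$ and eight doctors, $A=\{a_0,a_1,a_2,a_3\}$ and $B=\{b_0,b_1,b_2,b_3\}$. The doctors' preferences are fixed throughout:
\begin{equation}\label{eq:prefs}
L\succ_a C\succ_a R\quad(a\in A),\qquad\qquad R\succ_b C\succ_b L\quad(b\in B).
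\end{equation}
Any further hospitals value no doctor, and any further doctors are valued by no hospital. They play no role in a stable allocation, so we ignore them. Note that \eqref{eq:prefs} is invariant under the \emph{reflection} that exchanges $L$ with $R$ and each $a_i$ with $b_i$.

We use approximate strategyproofness only in the following form.

\begin{obs}\label{obs:two}
Suppose a mechanism is $\alpha$-approximately hospital-SP with $\alpha<2$, and the true valuation of $h$ has two slots. If some report gives $h$ a bundle that fills both of these slots, then so does the truthful report.
\end{obs}

Indeed, the truthful utility is an integer that is at least $2/\alpha>1$.

Table~\ref{tab:profiles} lists the eight profiles we need. Consecutive profiles differ in the report of one hospital. In $P_0$, the doctors $a_0$ and $b_0$ compete for a slot of $C$, and by symmetry we may assume that $L$ benefits. Profiles $P_1$ to $P_5$ show that $R$ must then benefit from a second contest, between $a_1$ and $b_2$. Profiles $P_6$ and $P_7$ show that this makes the mechanism manipulable by $C$.

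\begin{table}[ht]
\centering
\begin{tabular}{@{}cllll@{}}
\toprule
 & Report of $L$ & Report of $C$ & Report of $R$ & Conclusion\\
\midrule
$P_0$ & $[\,a_1\mid b_0\,b_1\,]$ & $[\,a_0\,b_0\mid a_2\mid a_3\mid b_2\mid b_3\,]$ & $[\,b_1\mid a_0\,a_1\,]$ & $L$ holds $a_1,b_0$\\
$P_1$ & $[\,a_0\,a_1\mid b_0\,b_2\,]$ & $[\,a_0\,b_0\mid a_2\mid a_3\mid b_2\mid b_3\,]$ & $[\,b_1\mid a_0\,a_1\,]$ & $C$ holds $a_0,b_2$\\
$P_2$ & $[\,a_0\,a_1\mid b_0\,b_2\,]$ & $[\,a_0\mid b_2\,]$ & $[\,b_1\mid a_0\,a_1\,]$ & $R$ has utility $1$\\
$P_3$ & $[\,a_0\,a_1\mid b_0\,b_2\,]$ & $[\,a_0\mid b_2\,]$ & $[\,b_0\mid b_1\mid b_3\mid a_1\,]$ & $C$ holds $a_0,b_2$\\
$P_4$ & $[\,a_0\,a_1\mid b_0\,b_2\,]$ & $[\,a_1\,b_2\mid a_0\,b_3\,]$ & $[\,b_0\mid b_1\mid b_3\mid a_1\,]$ & $L$ has utility $1$\\
$P_5$ & $[\,a_0\mid b_2\,b_3\,]$ & $[\,a_1\,b_2\mid a_0\,b_3\,]$ & $[\,b_0\mid b_1\mid b_3\mid a_1\,]$ & $R$ holds $a_1,b_3$\\
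$P_6$ & $[\,a_0\mid b_2\,b_3\,]$ & $[\,a_1\,b_2\mid a_0\,b_3\,]$ & $[\,b_2\,b_3\mid a_1\,]$ & $C$ has utility $1$\\
$P_7$ & $[\,a_0\mid b_2\,b_3\,]$ & $[\,a_1\mid b_2\,b_3\,]$ & $[\,b_2\,b_3\mid a_1\,]$ & $C$ holds $a_1,b_3$\\
\bottomrule
\end{tabular}
\caption{The profiles in the proof of Theorem~\ref{thm:main}(i).}
\label{tab:profiles}
\end{table}

We first fix the names of the agents. Relabeling agents in a way that preserves \eqref{eq:prefs} turns a stable mechanism into a stable mechanism with the same incentive guarantee.

\begin{lemma}\label{lem:normalize}
For any stable mechanism, after such a relabeling, $L$ holds $a_1$ and $b_0$ at $P_0$, and $C$ holds $a_1$ and $b_3$ at $P_7$.
\end{lemma}

\begin{proof}
We apply Observation~\ref{obs:slot} throughout. At $P_0$, hospital $L$ holds $a_1$ and $R$ holds $b_1$. Since $L$ does not value $a_0$, hospital $C$ holds exactly one of $a_0$ and $b_0$. The profile $P_0$ is invariant under the reflection, so we may assume that $C$ holds $a_0$. Now $b_0$ is held by neither $C$ nor $R$, so $L$ fills its slot $\{b_0,b_1\}$. As $b_1$ is at $R$, hospital $L$ holds $b_0$.

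At $P_7$, hospital $L$ does not value $a_1$, so $C$ holds $a_1$. Hospital $R$ holds at most one of $b_2$ and $b_3$, so $C$ holds one of them. Exchanging the names $b_2$ and $b_3$ preserves both $P_0$ and $P_7$, as well as the conclusion about $P_0$. We may therefore assume that $C$ holds $b_3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Suppose that a stable mechanism is $\alpha$-approximately hospital-SP with $\alpha<2$, and relabel as in Lemma~\ref{lem:normalize}. We go through the profiles in order. Every deduction that does not cite Observation~\ref{obs:two} follows from Observation~\ref{obs:slot}.

\begin{description}[leftmargin=0cm,itemsep=0.8ex]
\item[Profile $P_1$.]
By reporting as in $P_0$, hospital $L$ would obtain $a_1$ and $b_0$. By Observation~\ref{obs:two}, it fills both of its slots at $P_1$. Since $R$ does not value $b_2$, hospital $C$ holds $b_2$. Hence $L$ holds $b_0$. As $b_0$ prefers $C$ to $L$, the slot $\{a_0,b_0\}$ of $C$ is filled, necessarily by $a_0$. Thus $C$ holds $a_0$ and $b_2$.

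\item[Profile $P_2$.]
Hospital $C$ can report as in $P_1$, so by Observation~\ref{obs:two} it holds $a_0$ and $b_2$. The slot $\{a_0,a_1\}$ of $L$ must be filled, so $L$ holds $a_1$. Thus the slot $\{a_0,a_1\}$ of $R$ is empty.

\item[Profile $P_3$.]
Hospital $R$ holds $b_1$. It does not hold $a_1$: otherwise this report would fill both slots of its valuation in $P_2$, contradicting Observation~\ref{obs:two}. The slot $\{a_1\}$ of $R$ is therefore empty, so $a_1$ is at $L$ or $C$. Since $C$ does not value $a_1$, she is at $L$. Then $L$ does not hold $a_0$, so $C$ does. Since $R$ does not value $b_2$, hospital $C$ also holds $b_2$.

\item[Profile $P_4$.]
By reporting as in $P_3$, hospital $C$ would obtain $a_0$ and $b_2$. By Observation~\ref{obs:two}, it fills both of its slots at $P_4$. Hospital $R$ holds $b_0$ and $b_3$, so $C$ holds $a_0$. It follows that $L$ holds $a_1$, and hence that $C$ holds $b_2$. Thus the slot $\{b_0,b_2\}$ of $L$ is empty.

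\item[Profile $P_5$.]
Hospital $L$ holds $a_0$, and $R$ holds $b_3$. Hospital $L$ does not hold $b_2$: otherwise this report would fill both slots of its valuation in $P_4$, contradicting Observation~\ref{obs:two}. The slot $\{b_2,b_3\}$ of $L$ is therefore empty, so $b_2$ is at $R$ or $C$. Since $R$ does not value $b_2$, she is at $C$. Then $C$ does not hold $a_1$, and $L$ does not value $a_1$. Thus $R$ holds $a_1$ as well as $b_3$.

\item[Profile $P_6$.]
Hospital $R$ can report as in $P_5$, so by Observation~\ref{obs:two} it holds $a_1$ and one of $b_2,b_3$. As $a_1$ prefers $C$ to $R$, the slot $\{a_1,b_2\}$ of $C$ is filled, necessarily by $b_2$. Hence $R$ holds $b_3$. Since $L$ holds $a_0$, the slot $\{a_0,b_3\}$ of $C$ is empty.
\end{description}

By reporting as in $P_7$, hospital $C$ would obtain $a_1$ and $b_3$, who fill both slots of its valuation in $P_6$. This contradicts Observation~\ref{obs:two}.
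\end{proof}

\subsection{High Welfare Serial Dictatorship}\label{sec:upper}

We prove the upper bound for a larger family of mechanisms. Given weights $w:D\times H\to\R$, the weight of an allocation $X$ is $w(X)=\sum_h\sum_{d\in X_h}w(d,h)$. We call $w$ \emph{generic} if distinct allocations have distinct weights. A \emph{max-weight mechanism} chooses generic weights as a function of the doctors' reports alone, and outputs the non-redundant allocation of maximum weight.

\begin{theorem}\label{thm:weights}
Every max-weight mechanism is $2$-approximately hospital-SP when hospitals have matroid rank valuations.
\end{theorem}

Fix a hospital $h$ and the reports of all other agents, and hence the weights. For $S\subseteq D$, let $g(S)$ be the largest weight of an allocation that gives $h$ exactly $S$ and gives every other hospital a non-redundant bundle. The function $g$ does not depend on the report of $h$, and it takes distinct values on distinct sets because $w$ is generic. Whatever $h$ reports, it receives the unique maximizer of $g$ among the sets that are non-redundant for that report.

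\begin{lemma}\label{lem:g}
The function $g$ is submodular. Moreover, if $|S|<|T|$, then some $d\in T\setminus S$ satisfies
\begin{equation}\label{eq:exchange}
g(S+d)-g(S)\ge g(T)-g(T-d).
\end{equation}
\end{lemma}

\begin{proof}
For each hospital $k\ne h$, let $F_k(S)=\sum_{d\in S}w(d,k)$ if $S$ is non-redundant for the report of $k$, and $F_k(S)=-\infty$ otherwise. Let $W$ be the convolution of these functions and the zero function, which accounts for unallocated doctors. Then $W$ is finite everywhere, it is \Mnat-concave by Theorem~\ref{thm:dca}(a) and (b), and
\[
g(S)=\sum_{d\in S}w(d,h)+W(D\setminus S).
\]
By Theorem~\ref{thm:dca}(c), $W$ is submodular. Submodularity is preserved by complementing the argument and by adding an additive function, so $g$ is submodular.

If $|S|<|T|$, apply Theorem~\ref{thm:dca}(d) to $W$ and the sets $D\setminus T$ and $D\setminus S$. This gives a doctor $d\in T\setminus S$ with
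\[
W(D\setminus T)+W(D\setminus S)\le W\big(D\setminus(T-d)\big)+W\big(D\setminus(S+d)\big).
\]
The additive terms of $g(T)+g(S)$ and of $g(T-d)+g(S+d)$ are equal, so \eqref{eq:exchange} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weights}]
Let $h$ receive $X_h$ when it reports its true valuation $v_h$, and $Y_h$ when it reports some other valuation. Let
\[
T=\{d\in Y_h:\Delta_h(X_h,d)=1\},
\]
where marginal gains refer to $v_h$. We claim that $|T|\le|X_h|$.

Suppose not. By Lemma~\ref{lem:g}, first using \eqref{eq:exchange} and then submodularity with $T\subseteq Y_h$, some $d\in T$ satisfies
\[
g(X_h+d)-g(X_h)\ \ge\ g(T)-g(T-d)\ \ge\ g(Y_h)-g(Y_h-d).
\]
The right-hand side is positive, since $Y_h-d$ is non-redundant for the misreport and $Y_h$ is the unique maximizer of $g$ among such sets. On the other hand, $X_h+d$ is non-redundant for $v_h$ because $d\in T$. This contradicts the optimality of $X_h$ and proves the claim.

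Each doctor in $Y_h\setminus T$ has zero marginal gain with respect to $X_h$. By the submodularity of $v_h$, adding all of them to $X_h$ also gains nothing. Therefore
\[
v_h(Y_h)\le v_h\big(X_h\cup(Y_h\setminus T)\big)+|T|=v_h(X_h)+|T|\le 2v_h(X_h).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Let $s_j(h)\in\{1,\dots,n\}$ be the number of hospitals that $d_j$ ranks weakly below $h$, and set
\[
w(d_j,h)=(n+1)^m+(n+1)^{m-j}s_j(h).
\]
The weight of an allocation $X$ is $(n+1)^m$ times the number of allocated doctors, plus an integer smaller than $(n+1)^m$. In base $n+1$, the digits of that integer are $s_1(X(d_1)),\dots,s_m(X(d_m))$, with digit $0$ for an unallocated doctor. These weights are generic. They order allocations first by size and then lexicographically by the preferences of $d_1,\dots,d_m$. Hence HWSD is a max-weight mechanism, and Theorem~\ref{thm:weights} applies.
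\end{proof}

Dropping the term $(n+1)^m$ gives SD, so Theorem~\ref{thm:weights} also recovers the guarantee of \citet{evz} for that mechanism. If doctors have cardinal utilities, one can use a small generic perturbation of those utilities as weights. Doctor welfare can thus be maximized by a $2$-approximately hospital-SP mechanism as well.

\subsection{Two Hospitals}

\begin{proof}[Proof of Theorem~\ref{thm:main}(iii)]
A single hospital can be given a maximal non-redundant set, so let $n=2$. Write $\bar h$ for the hospital other than $h$, and $D_h$ for the set of doctors who rank $h$ first. The mechanism has two rounds, and always scans doctors in the order $d_1,\dots,d_m$.
\begin{enumerate}
\item Each hospital $h$ scans $D_h$ and accepts every doctor whose marginal gain is $1$ at that moment. Let $G_h$ be the set it accepts.
\item Each hospital $h$ continues in the same way through $D_{\bar h}\setminus G_{\bar h}$.
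\end{enumerate}
No doctor is accepted twice, and the final bundle $X_h$ is a maximal non-redundant subset of $D\setminus G_{\bar h}$. A doctor with $\Delta_h(X_h,d)=1$ therefore lies in $G_{\bar h}$ and has her first choice, so $X$ is stable.

The set $G_{\bar h}$ does not depend on the report of $h$. Every report gives $h$ a subset of $D\setminus G_{\bar h}$, and the truthful report gives it the largest possible utility $v_h(D\setminus G_{\bar h})$.
\end{proof}

This mechanism is not doctor-SP, and the next result shows that this cannot be avoided (proof in Appendix~\ref{apdx}).

\begin{proposition}\label{prop:two}
If $n=2$ and $m\ge4$, then no stable, doctor-SP mechanism is $\alpha$-approximately hospital-SP for any $\alpha<3/2$, even for binary OXS valuations.
\end{proposition}

\section{Randomized Mechanisms}\label{sec:random}

A randomized mechanism is \emph{stable} if every allocation in its support is stable with respect to the reports. For $\alpha\ge1$ and $\beta\ge0$, it is \emph{$(\alpha,\beta)$-hospital-SP} if, in the notation of Definition~\ref{def:sp}, we always have
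\[
\E[v_h(Y_h)]\le\alpha\,\E[v_h(X_h)]+\beta.
\]
Strategyproofness in expectation is the case $\alpha=1$, $\beta=0$.

\begin{theorem}\label{thm:random}
Let $n\ge3$ and $m\ge8K$ for a positive integer $K$. If a stable randomized mechanism is $(\alpha,\beta)$-hospital-SP for binary OXS valuations, then
\[
\alpha\ge\frac{21}{20}-\frac{2\beta}{5K}.
\]
In particular, no stable randomized mechanism is hospital-SP in expectation when $n\ge3$ and $m\ge8$.
\end{theorem}

\begin{proof}
We first treat $K=1$, using the market of Section~\ref{sec:lower} with $D=A\cup B$ and the preferences \eqref{eq:prefs}. Profiles list the reports of $L$, $C$ and $R$ in that order. For $i,j\in\{0,1,2,3\}$, let
\[
c_{ij}=[\,a_i\,b_j\mid D-a_i-b_j\,].
\]
At the profile $(f_{D-a_i},\,c_{ij},\,f_{D-b_j})$, stability forces $L$ to hold $A-a_i$ and $R$ to hold $B-b_j$. Hospital $C$ holds exactly one of $a_i$ and $b_j$. So either $L$ holds $b_j$ or $R$ holds $a_i$. The reflection permutes these sixteen profiles and exchanges the two events. We may thus assume that the probabilities that $L$ holds $b_j$ sum to at least $8$ over all pairs $(i,j)$. Fix an index $j$ for which they sum to at least $2$ over $i$, and call these four probabilities $p_0,\dots,p_3$.

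From now on $R$ reports $f_{D-b_j}$, so it always holds $B-b_j$. Consider the binary OXS valuation
\[
\ell(S)=\min\{3,|S\cap A|\}+|S\cap\{b_j\}|.
\]
Whenever $L$ reports $\ell$, it holds exactly three doctors of $A$. Let $\gamma_i$ be the probability that $L$ holds $b_j$ at the profile $Q_i=(\ell,\,c_{ij},\,f_{D-b_j})$. We compare $Q_i$ with a misreport by $L$ and with a misreport by $C$.

At $Q_i$, hospital $L$ has expected utility $3+\gamma_i$. Reporting $f_{D-a_i}$ would give it $3+p_i$. Hence
\begin{equation}\label{eq:L}
3+p_i\le\alpha(3+\gamma_i)+\beta.
\end{equation}

If $L$ holds $b_j$ at $Q_i$, then $L$ and $R$ together hold seven doctors, so $C$ has utility at most $1$. The expected utility of $C$ at $Q_i$ is therefore at most $2-\gamma_i$. If $C$ reports $f_D$ instead, it obtains $b_j$ and the one doctor of $A$ whom $L$ does not hold. Let $q_i$ be the probability that this doctor is $a_i$. The profile $(\ell,f_D,f_{D-b_j})$ does not depend on $i$, so $\sum_i q_i=1$. Under $c_{ij}$, the resulting bundle is worth $1$ if it contains $a_i$, and $2$ otherwise. Hence
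\begin{equation}\label{eq:C}
2-q_i\le\alpha(2-\gamma_i)+\beta.
\end{equation}
Adding \eqref{eq:L} and \eqref{eq:C} and summing over the four values of $i$ gives
\[
21\le20+\sum_i p_i-\sum_i q_i\le20\alpha+8\beta,
\]
which is the claim for $K=1$.

For general $K$, take $K$ disjoint copies of the eight doctors. Given a profile on eight doctors, run the mechanism with each valuation replaced by the sum of its $K$ copies, and return the allocation on a uniformly random copy. These sums are binary OXS, and a stable allocation restricts to a stable allocation on each copy. All expected utilities are divided by $K$. We obtain a stable $(\alpha,\beta/K)$-hospital-SP mechanism for eight doctors, and the first case applies.
\end{proof}

\section{Conclusions and Future Work}

With three or more hospitals, stability alone forces a deterministic mechanism to allow a hospital to double its utility. HWSD meets this bound for all matroid rank valuations, so maximum hospital welfare and doctor strategyproofness come at no further cost in the approximation factor.

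Two quantitative questions remain open. For randomized stable mechanisms, the optimal factor lies between $21/20$ and $2$. For deterministic stable mechanisms with two hospitals that must also be doctor-SP, it lies between $3/2$ and $2$.

\appendix
\section{Missing Proof from Section~\ref{sec:det}}\label{apdx}

\begin{proof}[Proof of Proposition~\ref{prop:two}]
Call the hospitals $L$ and $C$. We may assume that $D$ has four doctors, by letting no hospital value the others. Suppose that a stable, doctor-SP mechanism is $\alpha$-approximately hospital-SP with $\alpha<3/2$. Then a hospital that can obtain utility $3$ by some report obtains at least $3$ by the truthful one.

For each unordered pair of doctors $\{a,b\}$, let $c_{ab}=[\,a\,b\mid D-a-b\,]$. Consider the profile in which $a$ and $b$ rank $C$ first, the other two doctors rank $L$ first, $L$ reports $f_D$, and $C$ reports $c_{ab}$. By stability, $C$ holds exactly one of $a$ and $b$, and $L$ holds the other three doctors. There are six pairs and four doctors, so some doctor $b$ goes to $L$ in the profiles of two different pairs containing her. Fix this $b$. Let $\{a,b\}$ be either of the two pairs, and change its profile in three steps.

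\begin{enumerate}
\item Change the valuation of $L$ to $f_{D-a}$. Reporting $f_D$ would give $L$ utility $3$, so $L$ still holds $D-a$. Since $b$ prefers $C$, hospital $C$ holds $a$.

\item Change the preference of $a$ so that she ranks $L$ first. She could obtain $C$ by misreporting, so she is still allocated. As $L$ does not value her, she is at $C$. Then $C$ does not hold $b$, and by stability $L$ holds $D-a$.

\item Change the valuation of $L$ to $\ell(S)=\min\{2,|S-b|\}+|S\cap\{b\}|$. Reporting $f_{D-a}$ would give $L$ utility $3$, so $L$ holds three doctors. Thus $C$ has utility at most $1$ under $c_{ab}$.
\end{enumerate}

In the final profile, $b$ is the only doctor who ranks $C$ first, and $L$ reports $\ell$. Neither fact depends on which of the two doctors $a$ we chose. If $C$ reports $f_D$ against these reports, then $L$ holds two doctors of $D-b$, and $C$ obtains $b$ together with the remaining doctor $e$. Choose $a\ne e$. Then $c_{ab}(\{b,e\})=2$, so $C$ can raise its utility from at most $1$ to $2$. This is a contradiction.
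\end{proof}

\end{document}
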